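\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{df}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\Aff}{{\bf A}}
\newcommand{\Pinf}{{\bf P}_{\infty}}
\newcommand{\Qinf}{Q_{\infty}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sing}{\operatorname{Sing}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}
\title{Focal Loci of Singular Varieties\\ and of General Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catanese and Trifogli proved that the focal locus of a smooth non linear
variety has codimension one, provided the variety is transversal to the
hyperplane at infinity and to the absolute quadric. We obtain two
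improvements, which answer questions of theirs.

1) Of these three hypotheses only the last is needed. Under it, the endpoint
map contracts a component of its ramification divisor exactly when the dual
variety is not a hypersurface.

2) For a general projective translate of any non linear variety, smooth or
not, the focal hypersurface is reduced and irreducible, and we compute its
degree. Over affine space the endpoint map has generic Lagrangian
singularities, and its monodromy group is the full symmetric group.
\end{abstract}

\section{Introduction}

This paper is about three questions on the focal locus of a complex algebraic
variety: when it is a hypersurface, what its degree is, and which singularities
it has.

For plane curves and surfaces in 3-space the subject is classical. Plane curves
were reconsidered in [Fantechi] and hypersurfaces in [Trifogli], and Catanese
and Trifogli set up a theory in any codimension in [C-T]. Focal loci also
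appear in optimization, as Euclidean distance discriminants ([DHOST]).

We begin by recalling the objects involved. Fix a hyperplane
$\Pinf\subset\PP^m$, with complement $\Aff$, and a smooth quadric
$\Qinf\subset\Pinf$, the absolute. Let $X\not\subset\Pinf$ be an irreducible
projective variety of dimension $n$, with $1\le n\le m-1$, and let $X^0$ be the
smooth locus of $X\cap\Aff$. The projective normal spaces at the points of
$X^0$ form a bundle $N$ of dimension $m$, with an endpoint map
$\pi:N\to\PP^m$. Put
$$N'=\pi^{-1}(\Pinf),\qquad N_a=\pi^{-1}(\Aff),\qquad
\epsilon=\pi|_{N_a}.$$
When $\pi$ is dominant, let $Y$ be its ramification divisor and
$Y_a=Y|_{N_a}$. The {\em focal locus} $\Sigma_X$ is the closure of $\pi(Y)$,
and we write $\Sigma^a_X$ for the closure of $\epsilon(Y_a)$. The variety $X$
is {\em focally degenerate} if $\pi$ is not dominant, or if it maps some
component of $Y$ to a subvariety of codimension at least two.

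In [C-T], $X$ is called {\em orthogonally general} if it is smooth, transversal
to $\Pinf$ and transversal to $\Qinf$. Theorem 1 of that paper says that such
an $X$ has $\dim\Sigma_X<m-1$ only if it is a linear space. The authors also
compute the virtual degree of $\Sigma_X$, that is, the degree of the cycle
$\pi_*Y$. They leave open the following questions.

\begin{itemize}
\item Can a non linear orthogonally general variety be focally degenerate?
\item (Problems 3 and 3a.) After a general deformation of $X$, is the focal
hypersurface reduced, so that the virtual degree is the true one? Does it have
generic Lagrangian singularities?
\item (Problem 3b.) Is it enough to move $X$ by a general projectivity?
\end{itemize}

Our first result removes two of the three hypotheses and settles the first
question. We say that $X$ is {\em tangent to} $\Qinf$ if the conormal varieties
of $X$ and of $\Qinf$ in $\PP^m$ meet. For smooth $X$, not being tangent is the
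usual transversality to $\Qinf$. For a curve it means $X\cap\Qinf=\emptyset$.
Let $\delta=m-1-\dim X^\vee$ be the dual defect of $X$.

\begin{teo}\label{nondeg}
Let $X$ have arbitrary singularities, and assume that it is not tangent to
$\Qinf$. Then $\pi$ is dominant, and:

(i) every component of $Y_a$ maps onto a dense subset of a hypersurface;

(ii) a general normal line meets $Y_a$ in $n-\delta$ points, counted with
multiplicity;

(iii) $N'$ has multiplicity $\delta$ in $Y$, and $\dim\pi(N')=m-1-\delta$.

Consequently $\dim\Sigma_X<m-1$ if and only if $X$ is a linear space, and $X$
is focally degenerate if and only if $\delta>0$.
\end{teo}

The remaining hypothesis cannot be removed (Example \ref{exsphere}).

The other two results concern a general translate $gX$, with $g$ in a non empty
Zariski open subset of $PGL(m+1)$. The map $\epsilon$ is Lagrangian, and its
generating family consists of the squared distances $f_u$ from the points
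$u\in\Aff$. We call the family {\em generic} at $u$ if it is transversal there
to the stratum of functions having the same Milnor numbers and the same
coincidences among critical values as $f_u$. Definition \ref{dfgen} gives the
precise meaning. We write $c(f,x)$ for the codimension of a critical point in
Arnold's sense, which is $\mu-1$ for a simple one.

\begin{teo}\label{sing}
Let $X$ be any irreducible variety, replaced by a general translate. Then the
family $f_u$ on $X^0$ is generic at every $u\in\Aff$. For each $j$, the set of
points $u$ with $\sum_x c(f_u,x)\ge j$ has codimension at least $j$.

In particular, for $u$ outside a subset of codimension at least $6$, the germs
of $\epsilon$ at the points of $\epsilon^{-1}(u)$ are stable Lagrangian
singularities of types $A$, $D$, $E$, and their caustics are in general
position. The subset is empty if $m\le5$ or if $X$ is a curve.
\end{teo}

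To state the degree formula, let $\Lambda_X\subset\PP^m\times(\PP^m)^\vee$ be
the conormal variety of $X$, and let $\alpha,\beta$ be the two hyperplane
classes. Put $s_k=\sum_{i+j=k}\alpha^i\beta^j$. Let $\widehat K$ be the Mather
canonical class of $\Lambda_X$, recalled in section 7. It is the ordinary
canonical class when $X$ is smooth.

\begin{teo}\label{red}
Let $X$ be any irreducible non linear variety, replaced by a general translate.
Then:

(i) $Y_a$ is reduced and irreducible, and it maps birationally to the
hypersurface $\Sigma^a_X$;

(ii) the monodromy group of $\epsilon$ is the full symmetric group;

(iii) $\deg\Sigma^a_X=(m-1)\,s_{m-1}+(\widehat K+\alpha+\beta)\,s_{m-2}$.

The degree is the same for $X$ and for $X^\vee$. If $X$ is smooth, it equals
the virtual degree of [C-T].
\end{teo}

Every component of the Hilbert scheme is stable under projectivities, so these
theorems apply to general deformations as well. Thus Problems 3, 3a and 3b have
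a positive answer, as long as the singularities are considered in affine space.
At infinity the statement on singularities is false (Example \ref{exinf}).
For $m\ge6$, where moduli occur, we prove the transversality described above;
we do not prove topological stability of the focal hypersurface.

Let us compare this with earlier work. Reducedness was proved in [Trifogli] for
a general hypersurface, and the plane curves which do not map birationally to
their evolute were classified in [Fantechi]. Genericity of the distance
functions is due to [Looijenga] for a generic smooth embedding, and to
[Bruce-Gibson] for generic real algebraic hypersurfaces. In those two results
the variety moves in a large family, whereas here it is fixed up to
projectivities and may be rigid. Piene computed virtual degrees for singular
varieties in [Piene1], where she also observed the invariance under duality for
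plane curves, subject to birationality. In [Piene2] she computed the degrees of
cuspidal loci, assuming that the endpoint map is suitably generic. The positive
dimensional fibres of $\epsilon$ are studied in [Rydell-Horobe\c t], and the
discriminants of arbitrary plane curves in [J-S-T].

Several of our arguments have well known models. Lemma \ref{bott} adapts the
proof of the vanishing theorem of [Bott]. The proof of Theorem \ref{sing}
follows the idea of Mather's theorem on generic projections ([Mather]; see
[A-B-O] for singular varieties): the dependence on the parameters forces a
subspace of a finite algebra to be an ideal. The additional point here is that
moving $\Pinf$ produces multiplication by the distance function itself, and this
separates critical points lying on different spheres. The monodromy is
determined by the method of [Harris].

\section{Notation}

$V$ := a complex vector space of dimension $m+1$, with $\PP^m=\PP(V)$.

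$e=(h,q)$ := a Euclidean structure, consisting of a non zero linear form $h$ on
$V$ and a non degenerate symmetric bilinear form $q$ on $V'=\ker h$. Thus
$\Pinf=\PP(V')$, $\Aff=\{h=1\}$ and $\Qinf=\{q(v,v)=0\}$. We also write $q$ for
the isomorphism $V'\to(V')^\vee$.

${\cal E}$ := the variety of all Euclidean structures. Since $GL(V)$ acts
transitively on it, taking a general translate of $X$ is the same as fixing $X$
and taking a general $e\in{\cal E}$. We shall do the latter.

$y^\perp\subset\Pinf$ := the polar hyperplane of a point $y\in\Pinf$.

$\nu(H)\in\Pinf$ := the normal direction of a hyperplane $H\ne\Pinf$, defined
by $\nu(H)^\perp=H\cap\Pinf$.

$\Phi$ := the variety of pairs $(x,H)$ with $x\in H$, of dimension $2m-1$.

$\Lambda_X\subset\Phi$ := the closure of the set of pairs $(x,H)$ with $H$
tangent to $X$ at the smooth point $x$. It has dimension $m-1$, and $X^\vee$ is
its second projection.

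$T_x\subset V'$ := the tangent space at $x\in X^0$.

$C$ := the conormal bundle of $X^0$. Its points are the pairs $(x,\xi)$ with
$\xi\in(V')^\vee$ vanishing on $T_x$.

$\II_\xi$ := the second fundamental form on $T_x$, composed with $\xi$.

$f_u(y)=q(y-u,y-u)$ := the squared distance from $u\in\Aff$. Its critical
points are always taken on $X^0$.

\medskip
We use the following standard facts (see [Tevelev]). The varieties $X$ and
$X^\vee$ have the same conormal variety. The fibre of $\Lambda_X$ over a
general $H\in X^\vee$ is a linear space of dimension $\delta$. In particular
$\delta=n$ if and only if $X$ is linear.

\section{The Endpoint Map and the Absolute Quadric}

We identify $N_a$ with $C$ by $u=x+q^{-1}\xi$. Inside $X^0\times\Aff$, the
variety $N_a$ is defined by the vanishing of the partial derivatives of $f_u$
along $X^0$. Hence $\epsilon^{-1}(u)$ is the critical scheme of $f_u$, and the
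Jacobian of $\epsilon$ is a unit times the Hessian determinant of $f_u$. The
Hessian at $x$ is $2(q|_{T_x}-\II_\xi)$, so $Y_a$ has the equation
\begin{equation}\label{hess}
\det(q|_{T_x}-\II_\xi)=0 .
\end{equation}

The tangent space to $\Qinf$ at $y$ is $y^\perp$. Therefore $X$ is tangent to
$\Qinf$ if and only if
\begin{equation}\label{tang}
\text{there is }(y,H)\in\Lambda_X\text{ with }y\in\Qinf\text{ and }
H\supset y^\perp .
\end{equation}
Two subvarieties of dimension $m-1$ of the homogeneous space $\Phi$ become
disjoint after a general translation. So $X$ is not tangent to $\Qinf$ when $e$
is general.

The next lemma extends Lemma 1 of [C-T].

\begin{lem}\label{finite}
If $X$ is not tangent to $\Qinf$, the fibres of $\epsilon$ are finite. If
moreover $\Pinf\notin X^\vee$, the closure of $N_a$ in $\Aff\times\Aff$ is
proper over the second factor.
\end{lem}
\begin{pf}
Take a sequence $(x_k,u_k)\in N_a$ with $u_k$ bounded and $x_k\to y\in\Pinf$.
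The hyperplane $H_k$ through $x_k$ orthogonal to $x_k-u_k$ is tangent to $X$ at
$x_k$, and $\nu(H_k)\to y$. A limit $H$ of the $H_k$ satisfies
$(y,H)\in\Lambda_X$ and $H\supset y^\perp$. By (\ref{tang}) we have
$y\notin\Qinf$. Then $y$ and $y^\perp$ span $\Pinf$, so $H=\Pinf$. This proves
the second assertion.

If $f_u$ had a curve of critical points, it would be constant on that curve.
The points at infinity of the curve would then lie on $\Qinf$, which we have
just excluded.
\end{pf}

For singular $X$, finiteness of the fibres does not by itself show that
$Y_a\ne\emptyset$: the left side of (\ref{hess}) might be independent of $\xi$.
The following lemma will rule this out.

\begin{lem}\label{bott}
Let $W\subset\Pinf$ be an irreducible variety of dimension $k\ge0$. Assume that
its conormal variety $\Lambda_W$ in $\Pinf$ contains no pair $(w,w^\perp)$.
Then $q$ is non degenerate on the tangent space to the cone over $W$ at a
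general point.
\end{lem}
\begin{pf}
Let $\widetilde W$ be a resolution of the Nash blow up of $W$. It carries
subbundles ${\cal O}(-1)\subset{\cal T}\subset V'\otimes{\cal O}$, where
${\cal T}$ has rank $k+1$ and extends the bundle of tangent spaces to the cone.
A hyperplane containing a fibre of ${\cal T}$ gives a point of $\Lambda_W$. So
the hypothesis says that $q:{\cal T}\otimes{\cal O}(-1)\to{\cal O}$ is
surjective.

By a partition of unity, choose a $C^\infty$ section of
${\cal T}\otimes{\cal O}(-1)$ which maps to $1$. In terms of a local
holomorphic generator $w$ of ${\cal O}(-1)$, write it as $s\otimes w$, with
$q(s,w)=1$, and put $\omega=q(s,dw)$. Replacing $w$ by $aw$ changes $\omega$
into $\omega+da/a$. Hence these forms define a connection on ${\cal O}(-1)$.

Since $\omega$ has type $(1,0)$, the curvature $d\omega$ has no part of type
$(0,2)$, and so $(d\omega)^k=(\bar\partial\omega)^k$. The integral of this form
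is a non zero multiple of $\deg W$. Thus on some open set, with local
coordinates $t_1,\dots,t_k$, we have
$$\det\Bigl(q\bigl(\partial s/\partial\bar t_j,\ \partial w/\partial t_i\bigr)
\Bigr)\ne0 .$$
The vectors $\partial w/\partial t_i$ belong to ${\cal T}$. So do the
$\partial s/\partial\bar t_j$, because ${\cal T}$ is a holomorphic subbundle.
Differentiating $q(s,w)=1$ gives $q(\partial s/\partial\bar t_j,w)=0$.
Therefore the matrix pairing the $k+1$ vectors $s,\partial s/\partial\bar t_j$
with the $k+1$ vectors $w,\partial w/\partial t_i$ is block triangular and
invertible. Hence $q$ is non degenerate on ${\cal T}$ over this open set.
\end{pf}

\section{Non Degeneracy of Focal Loci}

In this section $X$ is not tangent to $\Qinf$. Let $W$ be the closure of
$\pi(N')$, that is, the variety of normal directions of $X$.

\begin{prop}\label{kernel}
Let $(x,\xi)\in C$ be general, and let $K\subset T_x$ be the kernel of
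$\II_\xi$. Then $\dim K=\delta$, $\dim W=m-1-\delta$, and $q$ is non degenerate
on $K$.
\end{prop}
\begin{pf}
The tangent vectors to $C$ are the pairs $(\dot x,\dot\xi)$ with
$\dot x\in T_x$ and $\dot\xi|_{T_x}=-\II_\xi(\dot x,\cdot)$. So the
differential of $(x,\xi)\mapsto q^{-1}\xi$ has kernel $K$ and image $K^\perp$.
By generic smoothness, $K^\perp$ is the tangent space to the cone over $W$.

The hyperplane $H$ attached to $(x,\xi)$ has the equation $\xi(y-x)=0$. The
variation of this equation is $\dot\xi(y-x)$, which vanishes exactly when
$\dot\xi=0$. Hence $K$ is also the direction of the linear space which is the
fibre of $\Lambda_X$ over $H$. This gives the two dimensions. It also shows
that
$$([v],H)\in\Lambda_X\quad\text{for all }0\ne v\in K .$$

Now $\Lambda_W$ is the closure of the set of pairs $(\nu(H),[v]^\perp)$, with
$H$ and $v$ as above. Suppose that it contains a pair $(w,w^\perp)$; then
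$w\in\Qinf$. There is a sequence $([v_k],H_k)\in\Lambda_X$ with $[v_k]\to w$
and $\nu(H_k)\to w$. A limit $H$ of the $H_k$ contains $w^\perp$, and
$(w,H)\in\Lambda_X$. By (\ref{tang}), this contradicts our assumption.

So Lemma \ref{bott} applies to $W$. It shows that $q$ is non degenerate on
$K^\perp$, and hence on $K$.
\end{pf}

We can now conclude.

\medskip
\begin{pf}[Proof of Theorem \ref{nondeg}]
Lemma \ref{finite} gives the dominance of $\pi$ and statement (i).

For general $(x,\xi)$, Proposition \ref{kernel} yields a $q$-orthogonal
splitting $T_x=K\oplus K'$, and $\II_\xi$ is non degenerate on $K'$. Hence
$$\det(q|_{T_x}-\lambda\II_\xi)=\det(q|_K)\,
\det(q|_{K'}-\lambda\II_\xi|_{K'})$$
has degree exactly $n-\delta$ in $\lambda$. This is (ii).

The divisor $Y$ has class $K_N-\pi^*K_{\PP^m}$. On a fibre $\PP^{m-n}$ of $N$
its degree is therefore $(m+1)-(m-n+1)=n$. So a general normal line meets $Y$
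with multiplicity $\delta$ at its point at infinity, which is a general point
of $N'$. Together with Proposition \ref{kernel}, this gives (iii).

If $X$ is not linear, then $\delta<n$. Thus $Y_a\neq\emptyset$, and
$\dim\Sigma_X=m-1$. If $X$ is linear, then $\Sigma_X=W$ has dimension $m-1-n$.
Finally, $N'$ is the only component of $Y$ which can be contracted, and it is a
contracted component exactly when $\delta>0$.
\end{pf}

For orthogonally general $X$, the ramification divisor is taken in [C-T] on the
projective bundle $N_X$ over the whole of $X$. The normal spaces at the points
of $X_\infty=X\cap\Pinf$ add nothing to it:

\begin{cor}\label{orth}
Let $X$ be orthogonally general. The ramification divisor of $N_X\to\PP^m$ is
the closure of $Y$. It has a contracted component if and only if $X^\vee$ is
not a hypersurface.
\end{cor}
\begin{pf}
Let $\Delta$ be a component of $X_\infty$, and let $T\subset V'$ be the tangent
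space to the cone over $\Delta$ at a general point $x$. The normal space to $X$
at $x$ is $\PP(\CC x+T^\perp)$. By Lemma \ref{bott} we have
$T\oplus T^\perp=V'$. So the map $(x,\eta)\mapsto x+\eta$, from the normal
bundle of the cone to $V'$, has invertible differential at $(x,0)$. Hence
$N_X|_\Delta$ dominates $\Pinf$.

The pull back of $\Pinf$ to $N_X$ is the sum of $N_X|_{X_\infty}$ and of the
closure of $N'$, and it is reduced. Thus the endpoint map is unramified at a
general point of $N_X|_\Delta$. The last assertion follows from Theorem
\ref{nondeg}.
\end{pf}

\section{Singularities of the Focal Locus of a General Translate}

Let $f:(\CC^n,0)\to(\CC,0)$ have an isolated critical point, with Milnor
algebra $A={\cal O}/(\partial f/\partial y)$ of dimension $\mu$. By a
{\em $\mu$-constant deformation} we mean a holomorphic germ $F(y,s)$, with
$s\in(\CC^l,0)$ and $F(\cdot,0)=f$, such that every $F(\cdot,s)$ has a critical
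point at $0$ with value $0$ and Milnor number $\mu$. Let $T_F$ be the span in
$A$ of the derivatives $\partial F/\partial s_j|_{s=0}$. It is contained in the
maximal ideal. We shall use the following known results.

\begin{itemize}
\item[(a)] For a $\mu$-constant deformation,
$|\partial F/\partial s|\le{\rm const}\cdot|\partial F/\partial y|$ near the
origin ([L\^e-Saito], [Teissier]; see also [Gaffney-Kleiman]).
\item[(b)] The $\mu$-constant stratum in the miniversal deformation, with the
critical value fixed, has dimension equal to the modality ${\rm mod}(f)$
([Gabrielov]). Every $F$ as above is induced by a map to this stratum, so
$\dim T_F\le{\rm mod}(f)$.
\item[(c)] The codimension of the critical point is $c=\mu-1-{\rm mod}(f)$.
The simple critical points, those of modality $0$, are of types $A$, $D$, $E$.
All the others have $c\ge6$ ([Arnold et al.], \S15).
\end{itemize}

For plane curve singularities, the next lemma corresponds to the existence of
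the equisingularity ideal of [Wahl].

\begin{lem}\label{ideal}
For every $\mu$-constant deformation $F$ of $f$ there is another one, $G$, such
that $T_G$ is the ideal of $A$ generated by $T_F$ and $f$.
\end{lem}
\begin{pf}
Let the germs $a_1,\dots,a_\mu$ represent a basis of $A$. Put
$s_j(y,\sigma)=\sum_i\sigma_{ij}a_i(y)$ and
$$G(y,\sigma,\tau)=\Bigl(1+\sum_i\tau_ia_i(y)\Bigr)\,
F\bigl(y,s(y,\sigma)\bigr).$$
The initial derivatives of $G$ are $a_i\,\partial F/\partial s_j$ and $a_if$,
so $T_G$ is the required ideal.

It remains to see that $G$ is $\mu$-constant. Multiplication by a unit does not
change the Milnor number, so we may take $\tau=0$. Then
$$\frac{\partial G}{\partial y}=\frac{\partial F}{\partial y}
+\frac{\partial F}{\partial s}\,\frac{\partial s}{\partial y},
\qquad \frac{\partial s}{\partial y}=O(|\sigma|).$$
By (a), for small $\sigma$ this vanishes exactly where $\partial F/\partial y$
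does. Since $F$ is $\mu$-constant, that happens only at $y=0$. By conservation
of the total Milnor number, this unique critical point has Milnor number $\mu$.
\end{pf}

Suppose now that $f_u$ has finitely many critical points $x_1,\dots,x_k$, with
critical values $r_i$ and Milnor algebras $A_i$. We consider two subspaces of
$\prod A_i$:

$L$ := the image of the affine linear functions on $\Aff$. It is spanned by $1$
and by the derivatives of $f_u$ with respect to $u$.

$E$ := the space of tuples of constants $(b_1,\dots,b_k)$ such that $b_i=b_j$
whenever $r_i=r_j$.

\begin{df}\label{dfgen}
The family of squared distances is generic at $u$ if there are $\mu$-constant
deformations $G_i$ of the germs $(f_u-r_i,x_i)$ such that
$$\prod A_i=L+E+\prod T_{G_i}.$$
\end{df}

This expresses transversality to a smooth germ inside the stratum on which the
Milnor numbers, and the coincidences among critical values, are constant. The
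formulation makes sense even where that stratum is singular.

The algebraic core of the proof is the following remark.

\begin{lem}\label{alg}
Let $B$ be a commutative $\CC$-algebra, generated by a subspace $L$ containing
$1$. Let $f\in B$ and $E=\CC[f]$. If $L\cdot L+fL\subset L+E$, then $L+E=B$.
\end{lem}
\begin{pf}
Put $U=L+E$. We have $fU\subset fL+E\subset U$, and hence $E\cdot U\subset U$.
It follows that $L\cdot U\subset L\cdot L+E\cdot L\subset U$. So $U$ is an
ideal, and it contains $1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sing}]
{\it Step 1: the choice of $e$.}
Let ${\cal E}_0\subset{\cal E}$ be the dense open set where $X$ is not tangent
to $\Qinf$. Let ${\cal F}$ be the set of pairs $(h,Q)$, with $Q$ a quadratic
form on $V$, such that $(h,Q|_{\ker h})\in{\cal E}_0$. It is open in
$V^\vee\times S^2V^\vee$. To such a pair we attach the function $f=Q/h^2$ on
$\PP^m-\{h=0\}$. The fibre of ${\cal F}\to{\cal E}_0$ over $e$ consists of the
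functions $f_u+b$, with $u\in\Aff$ and $b\in\CC$.

Consider the varieties of tuples $(h,Q;x_1,\dots,x_k)$, where the $x_i$ are
distinct critical points of $f$ on $X-\Sing X-\{h=0\}$. By Lemma \ref{finite}
the critical schemes are finite. They form an algebraic family, so their
lengths are bounded. We can therefore divide all these varieties into finitely
many smooth locally closed pieces $Z$, on each of which the Milnor numbers of
the $x_i$, and the set of pairs $(i,j)$ with $f(x_i)=f(x_j)$, are constant.

By generic smoothness there is a dense open set ${\cal E}_1\subset{\cal E}_0$
over which every $Z\to{\cal E}_0$ is a submersion, possibly with empty source.
Fix $e\in{\cal E}_1$ and $u\in\Aff$. The function $f=f_u$, together with all
its critical points, gives a point $z$ of some piece $Z$.

\smallskip
{\it Step 2: an algebra attached to $z$.}
For $t\in Z$ near $z$, write $f^t$, $x_i(t)$ and $r_i(t)$ for the function, its
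critical points and their values. In local coordinates on $X$ at $x_i$,
$$F_i(y,t)=f^t(x_i(t)+y)-r_i(t)$$
is a $\mu$-constant deformation of $f-r_i$. Let $I_i\subset A_i$ be the ideal
generated by $T_{F_i}$ and $f-r_i$. By Lemma \ref{ideal}, $I_i=T_{G_i}$ for a
$\mu$-constant deformation $G_i$. Put $B=\prod A_i/I_i$, and keep the names $L$
and $E$ for the images of these spaces in $B$. We must prove that $L+E=B$.

Polynomials realize arbitrary finite jets at distinct points, so $L$ generates
$B$. In $B$ we have $f=(r_1,\dots,r_k)$, and interpolation gives $E=\CC[f]$.

Let a dot denote the derivative along a tangent vector to $Z$ at $z$. Then
$\dot F_i=\dot f-\dot r_i$ in $A_i$. Moreover $\dot r_i=\dot r_j$ whenever
$r_i=r_j$, by the definition of $Z$. Hence
\begin{equation}\label{inE}
\dot f\in E\subset B\quad\text{for every vector in }T_zZ .
\end{equation}

\smallskip
{\it Step 3: transversality.}
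A tangent vector $(\dot h,\dot Q)$ to ${\cal F}$ produces the variation
$$\dot f=\dot Q/h^2-2f\,\dot h/h .$$
These variations fill out $L\cdot L+fL$. Those coming from vectors tangent to
the fibre of ${\cal F}\to{\cal E}_0$ lie in $L$. Since $Z\to{\cal E}_0$ is a
submersion, every tangent vector to ${\cal F}$ is the sum of such a vector and
of one coming from $T_zZ$. By (\ref{inE}) we get $L\cdot L+fL\subset L+E$.
Lemma \ref{alg} now gives $L+E=B$, so the family is generic at $u$.

\smallskip
{\it Step 4: codimensions.}
By Step 3, the linear map
$$\kappa:V'\to B/E,\qquad w\mapsto q(w,y-u),$$
is surjective. Let $Z_e$ be the fibre of $Z$ over $e$; it is smooth. Along a
tangent vector to $Z_e$ we have $\dot f=-2q(\dot u,y-u)+\dot b$, so
$\kappa(\dot u)=0$ by (\ref{inE}). Thus the differential of $Z_e\to\Aff$ at $z$
has rank at most $m-\dim B/E$. By (b),
$$\dim B/E\ \ge\ \sum_i(\dim A_i-\dim I_i-1)\ \ge\ \sum_ic(f_u,x_i).$$
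So the points $u$ for which the last sum is at least $j$ lie in the images of
the loci, in the finitely many $Z_e$, where the rank is at most $m-j$. These
images have dimension at most $m-j$.

\smallskip
{\it Step 5: stability.}
If $\sum c(f_u,x_i)\le5$, all the critical points are simple by (c). The same
holds if $n=1$. In either case $T_{G_i}=0$ by (b), so $V'$ surjects onto
$\prod(A_i/\CC)$. This says that the maps from $(\Aff,u)$ to the bases of the
truncated miniversal deformations of the germs $(f_u,x_i)$ together form a
submersion. Hence the family is versal, up to additive constants, at each
$x_i$, and the caustics are in general position. This versality is equivalent
to Lagrangian stability ([Arnold et al.], Part III).
\end{pf}

If $X$ is smooth and $e$ is general, $\epsilon$ is a finite map by Lemma
\ref{finite}. The caustics above then make up the whole germ of $\Sigma^a_X$ at
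$u$.

\begin{cor}\label{fold}
Let $e$ be general, and let $u$ be a general point of a component of
$\Sigma^a_X$. Then $\epsilon$ has exactly one ramification point over $u$, and
it is a fold. Hence $Y_a$ is reduced and maps birationally to $\Sigma^a_X$.
\end{cor}
\begin{pf}
The component is a hypersurface by Theorem \ref{nondeg}, so
$\sum c(f_u,x_i)=1$ by Theorem \ref{sing}. Thus one critical point has type
$A_2$, and the others are non degenerate. By versality $\epsilon$ is a fold at
the first point, and its Jacobian vanishes there to order one.
\end{pf}

\section{Irreducibility and Monodromy}

In this section $X$ is not linear. The two properties to be proved are
constructible conditions on $e$: one is the irreducibility of $Y_a$, the other
that of the variety of orderings of the unramified fibres of $\epsilon$ of
maximal cardinality. So it is enough to fix a general $h$ and prove them for
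general $q$. Let ${\cal Q}$ be the vector space of symmetric bilinear forms on
$V'$.

Let $R$ be the irreducible variety of triples $(x,\xi,[v])$, with $(x,\xi)\in C$
and $[v]\in\PP(T_x)$. Define ${\cal Y}\subset R\times{\cal Q}$ by
\begin{equation}\label{princ}
q(v,w)=\II_\xi(v,w)\quad\text{for all }w\in T_x .
\end{equation}
These equations prescribe $q$ on the $n$-dimensional subspace $v\cdot T_x$ of
$S^2V'$. Hence ${\cal Y}$ is an affine bundle over $R$. It is smooth and
irreducible, of dimension $\dim{\cal Q}+m-1$. By (\ref{hess}), its fibre
${\cal Y}_q$ maps onto the divisor $Y_a$ for the form $q$.

\begin{prop}\label{irr}
For general $q$, the variety ${\cal Y}_q$ is irreducible, and hence so is $Y_a$.
\end{prop}
\begin{pf}
By Theorem \ref{nondeg} (ii), the map ${\cal Y}\to X^0\times{\cal Q}$ is
dominant. The open set where it is smooth meets every component of a general
${\cal Y}_q$, by a count of dimensions. So every such component dominates $X^0$.
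Restrict ${\cal Y}$ to a dense open set ${\cal Q}_0\subset{\cal Q}$ over which
this holds, and over which ${\cal Y}$ is smooth and topologically locally
trivial ([Verdier]). It suffices to show that the smooth variety
${\cal Y}\times_{{\cal Q}_0}{\cal Y}$ is connected. Indeed, the pairs of points
lying in the same component of a fibre form an open and closed subset of it.

Write its points as $(x,\xi,[v];x',\xi',[v'];q)$, and let ${\cal U}$ be the
open set where $v\notin T_{x'}$. There, the subspaces $v\cdot T_x$ and
$v'\cdot T_{x'}$ of $S^2V'$ meet only in $0$, because $v$ cannot divide a
product of two non zero vectors of $T_{x'}$. So the two systems (\ref{princ})
are independent. Thus ${\cal U}$ is open in an affine bundle over an open
subset of $R\times R$, and it is irreducible.

It remains to see that ${\cal U}$ meets every component ${\cal W}$ of the fibre
product. Since $X$ is not linear, $T_0=\bigcap_{x'\in X^0}T_{x'}$ has dimension
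less than $n$. The first projection ${\cal W}\to{\cal Y}$ is open, so its image
contains a point with $v\notin T_0$. The fibre of ${\cal W}$ over this point
contains a component of ${\cal Y}_q$. That component dominates $X^0$, so it has
a point with $v\notin T_{x'}$.
\end{pf}

For the monodromy we need a transposition. When $X$ is singular, we must check
that no critical point runs into $\Sing X$ while two others collide.

\begin{prop}\label{mono}
For general $q$, the monodromy group of $\epsilon$ is the full symmetric group.
\end{prop}
\begin{pf}
Let ${\cal P}$ be the space of polynomials of degree at most $2$ on $\Aff$. It
maps to ${\cal Q}$ by taking the leading form. For any $x\ne y$ in $\Aff$,
\begin{equation}\label{two}
\text{the map }\phi\mapsto(d\phi_x,d\phi_y)\text{ from }{\cal P}\text{ to }
(V')^\vee\oplus(V')^\vee\text{ is onto.}
\end{equation}
Hence the triples $(x,y,f)$, with $x\neq y$ critical points of $f\in{\cal P}$
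on $X^0$, form a vector bundle over an irreducible variety. So the monodromy
group $\Gamma$ of the critical points, as $f$ varies in ${\cal P}$, is doubly
transitive.

The group $\Gamma_q$ of $\epsilon$ is obtained by varying $f$ in a general
fibre of ${\cal P}\to{\cal Q}$. By generic local triviality and the homotopy
sequence, $\Gamma_q$ is normal in $\Gamma$. If it contains one transposition,
it therefore contains all of them.

Let ${\cal S}\subset{\cal P}$ be the closure of the set of functions with a
degenerate critical point on $X^0$. It is the closure of the image of
${\cal Y}\times\CC$, and it is an irreducible hypersurface by Theorem
\ref{nondeg}. Let $\partial C$ be the boundary of $C$ in
$\Aff\times(V')^\vee$. It lies over $\Sing X$ and has dimension less than $m$.
So the constructible set
$${\cal D}=\{f\in{\cal P}:(y,df_y)\in\partial C\text{ for some }y\}$$
has dimension less than $\dim{\cal P}$. We claim that
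${\cal S}\not\subset\overline{\cal D}$.

Otherwise ${\cal S}$ is a component of $\overline{\cal D}$, and a general
$f\in{\cal S}$ lies in ${\cal D}$ and on no other component. Let $y\in\Sing X$
be a corresponding point. If $d\phi_y=0$, the line $f+\CC\phi$ lies in
${\cal D}$, so $\phi$ is tangent to ${\cal S}$ at $f$.

On the other hand, let $x\in X^0$ be a degenerate critical point of $f$, and
let $v\ne0$ be in the kernel of the Hessian. By generic smoothness, every $\phi$
tangent to ${\cal S}$ lifts to a first order motion $\dot x$ of this critical
point. That is,
$$d\phi_x+{\rm Hess}_xf(\dot x,\cdot)=0\quad\text{on }T_x ,$$
and in particular $d\phi_x(v)=0$. So $d\phi_y=0$ implies $d\phi_x(v)=0$. This
contradicts (\ref{two}), and the claim is proved.

Thus, for general $q$, a general affine point $u$ of $\Sigma^a_X$ is not in the
image of the boundary of $N_a$. By Lemma \ref{finite}, $\epsilon$ is proper
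over a neighbourhood of $u$. By Corollary \ref{fold}, a small loop around
$\Sigma^a_X$ acts as a transposition.
\end{pf}

Corollary \ref{fold} and Propositions \ref{irr} and \ref{mono} prove parts (i)
and (ii) of Theorem \ref{red}.

\section{The Degree of the Focal Locus}

Let $\widetilde\Lambda$ be a resolution of the Nash blow up of $\Lambda_X$,
chosen to be isomorphic to $\Lambda_X$ over the smooth locus of $X$. The forms
of degree $m-1$ on $\Phi$ generate an invertible subsheaf
$${\cal O}(\widehat K)={\cal O}(K_{\widetilde\Lambda}-R_0)$$
of the canonical sheaf of $\widetilde\Lambda$. Here $R_0$ is an effective
divisor lying over $\Sing X$. This defines the Mather canonical class. It is
pulled back from the Nash blow up, so the intersection numbers in Theorem
\ref{red}, computed on $\widetilde\Lambda$, do not depend on the resolution.

Take $e$ general. Then $\Pinf\notin X^\vee$, and by (\ref{tang}) we have
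$\nu(H)\ne x$ for all $(x,H)\in\Lambda_X$. The lines joining $x$ to $\nu(H)$
form a bundle
$$M=\PP\bigl({\cal O}(-\alpha)\oplus{\cal O}(-\beta)\bigr)
\longrightarrow\widetilde\Lambda ,$$
with a morphism $p:M\to\PP^m$. Let $\zeta$ be the pull back of the hyperplane
class by $p$. We omit the pull backs from $\widetilde\Lambda$ in the notation.
Then $K_M=K_{\widetilde\Lambda}+\alpha+\beta-2\zeta$, and $\zeta^{k+1}$ pushes
forward to $s_k$. The ramification divisor $R_p$ of $p$ has class
$K_M+(m+1)\zeta$. Therefore
\begin{equation}\label{deg}
(R_p-R_0)\cdot\zeta^{m-1}
=(m-1)\,s_{m-1}+(\widehat K+\alpha+\beta)\,s_{m-2}.
\end{equation}

\begin{lem}\label{bound}
Let $D\subset\widetilde\Lambda$ be a prime divisor lying over $\Sing X$. For
general $e$, the divisor $M|_D$ has multiplicity $0$ in $R_p-R_0$.
\end{lem}
\begin{pf}
The condition is open in $e$. Fix a point $z_0\in D$, and choose $h$ general,
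so that the image of $z_0$ in $X$ lies in $\Aff$. Near $z_0$, represent the
hyperplane $H(z)$ by a non zero covector $\xi(z)$ at $x(z)$. Then $p$ is
locally the composite of
$$\iota(z,\lambda)=(x(z),\lambda\xi(z))\in\Aff\times(V')^\vee
\qquad\text{and}\qquad(x,\eta)\mapsto x+q^{-1}\eta .$$
The non zero covectors form a $\CC^*$-bundle over an open subset of $\Phi$. So
near $(z_0,1)$ the Jacobian $m$-vector of $\iota$ is a local equation of $R_0$
times a nowhere vanishing decomposable $m$-vector. At $(z_0,1)$ the latter
defines a subspace ${\cal L}\subset V'\oplus(V')^\vee$ which does not depend on
$q$. It is a limit of tangent spaces to $C$, so it is Lagrangian.

The kernel of the differential of the second map is the graph of $-q$. These
graphs fill a dense open subset of the Lagrangian Grassmannian, so for general
$q$ the kernel is transversal to ${\cal L}$. Then the Jacobian of $p$ is an
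equation of $R_0$ near $(z_0,1)$.
\end{pf}

\begin{pf}[End of the proof of Theorem \ref{red}]
Let $M_0$ and $M_\infty$ be the sections of $M$ given by $x$ and by $\nu(H)$.
Let $M_h$ be the pull back of the divisor $h(x)=0$ on $\widetilde\Lambda$.
Removing from $M$ these three divisors and the part over $\Sing X$, we obtain
$N_a$ minus its zero section. By part (i), this open set contributes
$\deg\Sigma^a_X$ to (\ref{deg}), provided the zero section is not a component
of $Y_a$. We check this, and that the removed divisors contribute nothing.
\begin{itemize}
\item The divisors over $\Sing X$ are finite in number, and Lemma \ref{bound}
applies to them.
\item The divisor $p^*\Pinf=M_\infty+M_h$ is reduced by Bertini's theorem. A
component which dominates $\Pinf$ is therefore not in $R_p$. The other
components are contracted, so they have intersection number $0$ with
$\zeta^{m-1}$.
\item If $n<m-1$, then $M_0$ is contracted and the zero section of $N_a$ is not
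a divisor. If $n=m-1$, the two agree over $X^0$. By (\ref{hess}) the Jacobian
along them is $\det q|_{T_x}$, which is not identically zero for general $e$.
\end{itemize}
This proves (iii). The formula is symmetric in $\alpha$ and $\beta$, so it
gives the same number for $X^\vee$.

If $X$ is smooth, its general translate is orthogonally general. By Corollary
\ref{orth}, Theorem \ref{nondeg} and part (i), the push forward of the
ramification divisor of $N_X\to\PP^m$ is $\Sigma_X^a$ with multiplicity one.
Its degree is the virtual degree by definition.
\end{pf}

\begin{ex}\rm
For a smooth surface of degree $d$ in $\PP^3$ we have $\Lambda_X\cong X$,
$\beta=(d-1)\alpha$ and $\widehat K=(d-4)\alpha$. The formula gives
$$2d(d^2-d+1)+(2d-4)d^2=2d(d-1)(2d-1),$$
which is Salmon's number (cf.\ [C-T], section 5). It is thus the true degree
for a general translate of every such surface with $d\geq 2$.
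\end{ex}

\begin{ex}\rm
For the plane curve $(t^2,t^5)$ we have $\deg\alpha=\deg\beta=5$. The map
$\PP^1\to\Phi$ ramifies simply at $t=0$ and $t=\infty$, so
$\deg\widehat K=-4$. The evolute of a general translate has degree $16$. The
virtual degree of [Piene1] is $18$: it also counts the normal lines at the two
cusps, which correspond to $R_0$.
\end{ex}

\section{Further Examples}

We end with examples showing that the hypotheses are needed and that the
degenerate case of Theorem \ref{nondeg} occurs.

\begin{ex}\rm
The Segre variety $\PP^1\times\PP^k\subset\PP^{2k+1}$ has $\delta=k-1$. For
$k\ge2$, a general translate of it is non linear, orthogonally general and
focally degenerate. So in Theorem 1 of [C-T] the condition
$\dim\Sigma_X<m-1$ cannot be weakened to focal degeneracy. By Corollary
\ref{orth}, the exceptions are precisely the non linear smooth varieties with
$\delta>0$.
\end{ex}

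\begin{ex}\label{exsphere}\rm
A sphere of non zero radius is smooth and transversal to $\Pinf$, and its focal
locus is its centre. An ellipsoid of revolution in 3-space, other than a
sphere, is smooth, transversal to $\Pinf$, and has $\delta=0$. It is tangent to
$\Qinf$ at only two points, but a component of $Y_a$ is contracted onto its
axis. So both final assertions of Theorem \ref{nondeg} need the hypothesis on
$\Qinf$.
\end{ex}

\begin{ex}\rm
Orthogonal generality does not suffice for Theorem \ref{red}. Take coordinates
in the plane with $q(v,v)=v_1v_2$. The curve $y_1^4+y_2^4=1$ is then
orthogonally general. At its point $(0,1)$ the function $y_2-1$ vanishes to
order $4$. For $u=(u_1,1)$, the function $f_u=(y_1-u_1)(y_2-1)$ therefore has
Milnor number at least $3$ there. So the isotropic line $y_2=1$ is a multiple
component of $\pi_*Y$.
\end{ex}

\begin{ex}\label{exinf}\rm
Theorem \ref{sing} does not extend to $\Pinf$. The fibre of $\pi$ over a point
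at infinity is the critical scheme of a linear function on $X^0$, and so it
reflects projective properties of $X$.

For instance, let $X$ be a plane curve having a tangent line with contact of
order $5$, such as the Fermat quintic. For a general translate, $\pi$ has local
degree $4$ at the corresponding point of $N'$. A stable Lagrangian map of
surfaces has local degree at most $3$.

General deformations do not help either. The small deformations of
$\PP^1\times\PP^2\subset\PP^5$ are its translates, and for all of them $\pi$
has positive dimensional fibres over $\Pinf$.
\end{ex}

\bigskip
\noindent{\bf References}

\smallskip
\noindent
[A-B-O] A. Alzati, E. Ballico, G. Ottaviani, {\em The theorem of Mather on
generic projections for singular varieties}, arXiv:math/0006072.

\noindent
[Arnold et al.] V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko,
{\em Singularities of Differentiable Maps, Vol. I}, Birkh\"auser (1985).

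\noindent
[Bott] R. Bott, {\em On a topological obstruction to integrability}, Proc.
Sympos. Pure Math. 16 (1970), 127--131.

\noindent
[Bruce-Gibson] J.W. Bruce, C.G. Gibson, {\em Distance-genericity for real
algebraic hypersurfaces}, Canad. J. Math. 36 (1984).

\noindent
[C-T] F. Catanese, C. Trifogli, {\em Focal loci of algebraic varieties I},
Comm. Algebra 28 (2000), 6017--6057.

\noindent
[DHOST] J. Draisma, E. Horobe\c t, G. Ottaviani, B. Sturmfels, R.R. Thomas,
{\em The Euclidean distance degree of an algebraic variety}, Found. Comput.
Math. 16 (2016), 99--149.

\noindent
[Fantechi] B. Fantechi, {\em The Evolute of a Plane Algebraic Curve}, UTM 408,
University of Trento (1992).

\noindent
[Gabrielov] A.M. Gabrielov, {\em Bifurcations, Dynkin diagrams, and modality of
isolated singularities}, Funct. Anal. Appl. 8 (1974), 94--98.

\noindent
[Gaffney-Kleiman] T. Gaffney, S.L. Kleiman, {\em Specialization of integral
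dependence for modules}, Invent. Math. 137 (1999), 541--574.

\noindent
[Harris] J. Harris, {\em Galois groups of enumerative problems}, Duke Math. J.
46 (1979), 685--724.

\noindent
[J-S-T] C. Joi\c ta, D. Siersma, M. Tib\u ar, {\em Euclidean distance
discriminants and Morse attractors}, arXiv:2412.16957.

\noindent
[L\^e-Saito] L\^e D.T., K. Saito, {\em La constance du nombre de Milnor donne
des bonnes stratifications}, C. R. Acad. Sci. Paris 277 (1973), 793--795.

\noindent
[Looijenga] E. Looijenga, {\em Structural Stability of Smooth Families of
$C^\infty$-Functions}, Thesis, Amsterdam (1974).

\noindent
[Mather] J.N. Mather, {\em Generic projections}, Ann. of Math. 98 (1973),
226--245.

\noindent
[Piene1] R. Piene, {\em Polar varieties revisited}, arXiv:1601.03661.

\noindent
[Piene2] R. Piene, {\em Envelopes and evolutes}, arXiv:2508.08145.

\noindent
[Rydell-Horobe\c t] F. Rydell, E. Horobe\c t, {\em Infinite Euclidean distance
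discriminants}, arXiv:2509.17456.

\noindent
[Teissier] B. Teissier, {\em Cycles \'evanescents, sections planes et
conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\noindent
[Tevelev] E. Tevelev, {\em Projectively dual varieties}, arXiv:math/0112028.

\noindent
[Trifogli] C. Trifogli, {\em Focal loci of algebraic hypersurfaces: a general
theory}, Geom. Dedicata 70 (1998), 1--26.

\noindent
[Verdier] J.-L. Verdier, {\em Stratifications de Whitney et th\'eor\`eme de
Bertini-Sard}, Invent. Math. 36 (1976), 295--312.

\noindent
[Wahl] J. Wahl, {\em Equisingular deformations of plane algebroid curves},
Trans. Amer. Math. Soc. 193 (1974), 143--170.

\end{document}
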